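# Short proofs of the Chasapis–Nayar–Tkocz theorems on sections of $\ell_p$-balls

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chasapis, Nayar and Tkocz determined the smallest planar section of the cross-polytope and proved dimension-free stability of the known extremal hyperplane sections of $\ell_p$-balls. We give short, self-contained proofs of both theorems, including uniqueness and sharpness. The proofs do not use Fourier analysis, Ball's integral inequality, Busemann's theorem or the Berry–Esseen theorem.

## 1. Results

Let $B_p^n$ be the unit ball of $\ell_p^n$, and let $|\cdot|$ be the Euclidean norm. The paper [CNT] has two main theorems, and we prove both.

**Theorem A.** *Let $n\ge3$. Every two-dimensional subspace $H\subset\mathbb R^n$ satisfies*
$$\operatorname{vol}_2(B_1^n\cap H)\ge \frac{n^2\sin^3(\pi/2n)}{\cos(\pi/2n)}.$$
*Equality holds if and only if, up to permutations and sign changes of the coordinates, $H$ is the plane $H_0$ spanned by $(\cos\frac{j\pi}{n})_{j=1}^n$ and $(\sin\frac{j\pi}{n})_{j=1}^n$. The section is then a regular $2n$-gon.*

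For a unit vector $a\in\mathbb R^n$ put
$$F(a)=\frac{\operatorname{vol}_{n-1}(B_p^n\cap a^\perp)}{\operatorname{vol}_{n-1}(B_p^{n-1})},$$
with $F=1$ if $n=1$. Let $u_k=(e_1+\dots+e_k)/\sqrt k$.

**Theorem B.** *There are constants $c_p>0$, depending only on $p$, such that every unit vector with $a_1\ge\dots\ge a_n\ge0$ satisfies*
$$F(a)\le\big(a_1^p+(1-a_1^2)^{p/2}\big)^{-1/p},\qquad 0<p<2,\tag{B1}$$
$$F(a)/F(u_n)\ge1+c_p\sum_j(a_j^2-1/n)^2,\qquad 0<p<2,\tag{B2}$$
$$F(a)\ge1+c_p|a-e_1|^2,\qquad 2<p\le\infty,\tag{B3}$$
$$F(a)/F(u_2)\le1-c_\infty|a-u_2|,\qquad p=\infty,\ n\ge 2.\tag{B4}$$
*In each case the dependence on the deficit is best possible, up to the constant.*

### Previous work

The extremisers in Theorem B are due to Hadwiger, Hensley, Ball [B], Meyer and Pajor [MP], Caetano, Barthe and Koldobsky; see the survey [NT].

The proof of Theorem A in [CNT] is due to Nazarov. I know of no other proof of it, nor of (B2) or (B3). Melbourne and Roberto [MR] independently obtained an estimate like (B4) from a stable form of Ball's integral inequality, and [ENT2] also gives explicit constants. Jakimiuk [J] proved the analogous results for projections.

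Tang and Tkocz [TT] recently proved Ball's inequality $F\le\sqrt2$ without Fourier analysis. They leave equality cases and stability to an announced companion paper, which I have not seen.

### What is new

The contribution is the following simplifications.

* **Theorem A.** We keep Nazarov's averaging of the norm and his convex function $\psi$. We express both the area and the average through the values of the norm at the zeros of the coordinates. A three-factor Hölder inequality cancels these values. This removes the trigonometric triangle lemma, the identification of the vertices, and the separate treatment of polygons with fewer than $2n$ sides.
* **(B2).** Taylor's formula and Jensen's inequality replace the Laplace-transform argument and its quantitative convexity lemma.
* **(B3).** The proof in [CNT] consists of three arguments: a moment expansion for $p=\infty$, an integral estimate for large $a_1$, and Berry–Esseen for small $a_1$. Splitting the sum into even and odd terms gives one short argument for all cases, with an explicit constant.
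* **(B4).** A pointwise bound on a trapezoid replaces the case analysis near $u_2$. Away from $u_2$, the moment comparison of [TT] reduces the problem to three coordinates. Ball's inequality is not assumed.

The proof of (B1) is essentially that of [CNT]. Besides the inequalities of Hölder, Jensen and Chebyshev, we quote only two textbook facts.

* *Bernstein's theorem, in a special case.* For $0<\alpha<1$, the function $s\mapsto e^{-s^\alpha}$ is the Laplace transform of a probability measure on $(0,\infty)$.
* *Schur's criterion.* Let $M$ be symmetric and continuous on $[0,\infty)^n$, and $C^1$ in the interior, with $\partial_iM(b)\ge\partial_jM(b)$ whenever $b_i\ge b_j$. Then $M$ is Schur-convex. This means that $M(b)\le M(b')$ whenever $b,b'$ are nonincreasing, have equal sums, and the partial sums of $b$ are at most those of $b'$.

## 2. Proof of Theorem A

Take an orthonormal basis $v,w$ of $H$ and write $(v_j,w_j)=r_j(-\sin\theta_j,\cos\theta_j)$ with $r_j\ge0$. Then $\sum r_j^2=2$, and the unit vector $v\cos\theta+w\sin\theta$ has $\ell_1$-norm
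$$N(\theta)=\sum_{j=1}^n r_j|\sin(\theta-\theta_j)|.$$
After sign changes and a permutation of the coordinates, $0<\theta_1\le\dots\le\theta_n\le\pi$. Put
$$\theta_{n+1}=\theta_1+\pi,\qquad \beta_j=\tfrac12(\theta_{j+1}-\theta_j),\qquad N_j=N(\theta_j)>0.$$
The $\beta_j$ sum to $\pi/2$. Some may vanish, but each is less than $\pi/2$ because $H$ is not a line.

No coordinate changes sign in the sector $\theta_j\le\theta\le\theta_{j+1}$, so the $\ell_1$-norm is linear there. Hence $B_1^n$ meets the sector in a triangle whose sides $1/N_j$ and $1/N_{j+1}$ enclose the angle $2\beta_j$. The sectors fill a half-plane, so the area of the whole section is
$$A=\sum_{j=1}^n\frac{\sin2\beta_j}{N_jN_{j+1}}.$$

On the same sector, $N$ is a linear combination of $\cos\theta$ and $\sin\theta$. If $m$ is its value at the midpoint, then $N_j+N_{j+1}=2m\cos\beta_j$, and its integral is $2m\sin\beta_j=(N_j+N_{j+1})\tan\beta_j$. Thus $P=\sum N_j\tan\beta_j$ and $Q=\sum N_{j+1}\tan\beta_j$ satisfy
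$$P+Q=\int_0^\pi N=2\sum r_j\le2\sqrt{2n},\qquad\text{so}\qquad PQ\le2n.$$

The function $\psi(\beta)=\sin\beta\,\cos^{-1/3}\beta$ is strictly convex on $[0,\pi/2)$, since $\psi''(\beta)=\frac49\sin^3\beta\,\cos^{-7/3}\beta$. Also $\sin2\beta\,\tan^2\beta=2\psi(\beta)^3$. Hölder's inequality with exponents $(3,3,3)$, followed by Jensen's, gives
$$2nA\ \ge\ APQ\ \ge\ 2\Big(\sum_{j=1}^n\psi(\beta_j)\Big)^3\ \ge\ 2n^3\,\psi\Big(\frac\pi{2n}\Big)^3 .$$
This is the required bound.

Equality forces all $r_j$ to be equal and all $\beta_j$ to equal $\pi/2n$. After rotating the basis we have $\theta_j=j\pi/n$, so $H=H_0$.

Conversely, $r_j=\sqrt{2/n}$ and $\theta_j=j\pi/n$ define an orthonormal basis of $H_0$, because $\sum_je^{2\pi ij/n}=0$. Then $N$ has period $\pi/n$, so all $N_j$ are equal. The section is therefore a regular $2n$-gon, and every inequality above is an equality. ∎

## 3. Sections as densities

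Let $g(x)=\exp(-|2\Gamma(1+1/p)x|^p)$ for finite $p$, and $g=\mathbf 1_{[-1/2,1/2]}$ for $p=\infty$. Then $g(0)=\int g=1$. Let $Y,Y_1,Y_2,\dots$ be independent with density $g$, and let $G$ have the Gaussian density $\varphi(x)=e^{-\pi x^2}$.

The product $\prod g(x_j)$ is a function of $\|x\|_p$. By homogeneity, its integral over $a^\perp$ is a constant multiple of $F(a)$. Taking $a=e_1$ shows that the constant is $1$. Parametrising $a^\perp$ by $x_2,\dots,x_n$ gives the standard formula
$$F(a)=\frac1{a_1}\,\mathbb E\,g\Big(\frac1{a_1}\sum_{j\ge2}a_jY_j\Big)=\Big(\text{the density of }\sum_ja_jY_j\text{ at }0\Big).\tag{1}$$
Here the density of a sum always means the pointwise convolution.

By (1), zero coordinates can be discarded. Since $g\le1$, and since a section of $B_p^2$ is a segment, we get
$$F(a)\le1/a_1,\qquad\text{and}\qquad F(a)=1/\|a\|_p\ \text{ if }a=(a_1,a_2,0,\dots,0).\tag{2}$$

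Call a function *unimodal* if it is even and nonincreasing on $[0,\infty)$. A convolution of nonnegative unimodal functions is unimodal. Indeed, this is clear for indicators of centred intervals, and the general case follows by taking mixtures.

## 4. Proof of (B1) and (B2)

Let $0<p<2$. As in [ENT1], we use that $g$ is a mixture of centred Gaussian densities, by Bernstein's theorem. So $Y$ has the law of $\sqrt V\,G$, with $V>0$ independent of $G$. The variable $V$ has all positive moments because $|Y|$ does, and it is nonconstant because $Y$ is not Gaussian. Conditioning on independent copies $V_j$ in (1) gives
$$F(a)=\mathbb E X^{-1/2},\qquad X=\sum a_j^2V_j .$$

For $n\ge2$, the variable $X$ is a convex combination of the identically distributed variables $a_1^2V_1+(1-a_1^2)V_j$, $j\ge2$. Convexity of $x^{-1/2}$ gives $F(a)\le F\big(a_1,\sqrt{1-a_1^2}\big)$. By (2), this is **(B1)**. In particular $F\le1$.

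For (B2), put
$$d_j=a_j^2-\tfrac1n,\qquad\Delta=\sum d_j^2,\qquad X_0=\tfrac1n\sum V_j,\qquad D=X-X_0=\sum d_jV_j,$$
and assume $\Delta>0$. By Taylor's formula,
$$X^{-1/2}=X_0^{-1/2}-\tfrac12DX_0^{-3/2}+\tfrac38D^2\xi^{-5/2}$$
for some $\xi$ between $X$ and $X_0$. The numbers $\mathbb E[V_jX_0^{-3/2}]$ are all equal, and they are finite because $V_j\le nX_0$. Since $\sum d_j=0$, the linear term has mean zero. Therefore
$$F(a)-F(u_n)=\tfrac38\,\mathbb E\big[D^2\xi^{-5/2}\big].\tag{3}$$

Let $\mu=\mathbb EV$ and $\sigma^2=\operatorname{Var}V>0$. Then $D=\sum d_j(V_j-\mu)$, so $\mathbb ED^2=\sigma^2\Delta$. By independence, for every $i$,
$$\mathbb E[D^2V_i]=\sum_jd_j^2\,\mathbb E[(V_j-\mu)^2V_i]\le K\,\mathbb ED^2,$$
where $K=\max\{\mu,\ \sigma^{-2}\mathbb E[(V-\mu)^2V]\}$.

Thus $\xi\le X+X_0$ has mean at most $2K$ under the probability measure with density $D^2/\mathbb ED^2$. Jensen's inequality for that measure turns (3) into
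$$F(a)-F(u_n)\ge\tfrac38(2K)^{-5/2}\sigma^2\Delta .$$
Dividing by $F(u_n)\le1$ proves **(B2)**. ∎

## 5. Proof of (B3)

Let $2<p\le\infty$. We first prove the Gaussian comparison that underlies [MP]. There is $x_0>0$ such that $g\ge\varphi$ on $[-x_0,x_0]$ and $g<\varphi$ elsewhere. So for unimodal $h$,
$$\mathbb Eh(Y)-\mathbb Eh(G)=\int\big(h-h(x_0)\big)(g-\varphi)\ge0 .$$
The inequality is strict for $h(x)=-x^2$, so $\kappa=\mathbb EG^2-\mathbb EY^2>0$. Since convolution preserves unimodality, we can replace the $Y_j$ by independent Gaussians one at a time. This gives
$$\mathbb Eh\Big(\sum c_jY_j\Big)\ge\mathbb Eh(G)\tag{4}$$
for every unit vector $c$ and every bounded unimodal $h\ge0$.

Now put $\lambda=a_2^2+a_4^2+a_6^2+\cdots$. Because the $a_j$ are nonincreasing,
$$\lambda\le\tfrac12,\qquad |a-e_1|^2=2(1-a_1)\le2(1-a_1^2)\le4\lambda .$$
We may assume $\lambda>0$. Separate the even and odd terms to write
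$$\sum a_jY_j=\sqrt\lambda\,X+\sqrt{1-\lambda}\,X'.$$
Here $X$ and $X'$ are independent sums of the form in (4). Let $f$ be the density of $\sqrt\lambda X$, and let $t=\pi\lambda/(1-\lambda)\in[\pi\lambda,\pi]$. By (1), and by (4) applied to $X'$,
$$F(a)=\mathbb Ef(\sqrt{1-\lambda}\,X')\ge\mathbb Ef(\sqrt{1-\lambda}\,G)=(1-\lambda)^{-1/2}\,\mathbb Ee^{-tX^2}.$$
The last expression equals $1$ when $X$ is replaced by $G$.

By (4) applied to $X$, the function $q(s)=\mathbb P(G^2>s)-\mathbb P(X^2>s)$ is nonnegative. It satisfies
$$\int_0^\infty q(s)\,ds=\kappa,\qquad\int_0^\infty s\,q(s)\,ds\le\tfrac12\mathbb EG^4=\frac3{8\pi^2}.$$
Jensen's inequality for the density $q/\kappa$ now gives
$$F(a)-1\ \ge\ \mathbb Ee^{-tX^2}-\mathbb Ee^{-tG^2}\ =\ t\int_0^\infty e^{-ts}q(s)\,ds\ \ge\ \pi\lambda\kappa\,e^{-3/(8\pi\kappa)} .$$
This proves **(B3)** with $c_p=\frac{\pi\kappa}4e^{-3/(8\pi\kappa)}$. ∎

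## 6. Proof of (B4)

Now the $Y_j$ are uniform on $[-\frac12,\frac12]$, and $F(u_2)=\sqrt2$ by (2). For $b\in[0,\infty)^n$ let
$$M(b)=\mathbb E\Big|\sum\sqrt{b_j}\,Y_j\Big|.$$
Part (i) of the next lemma, and the idea of combining it with part (ii), are due to Tang and Tkocz [TT]. Part (ii) goes back to Latała and Oleszkiewicz [LO]. We derive both from one formula, a one-dimensional variant of an identity in [TT, §5.1].

**Lemma.** (i) *$F(a)\le6M(a_1^2,\dots,a_n^2)$ for every unit vector $a$.* (ii) *$M$ is Schur-convex.*

*Proof.* Let $n\ge2$, $a_j>0$ and $b_j=a_j^2$. Put $S=\sum a_jY_j$, and let $h_j$ be the density of $S-a_jY_j$. The function $y\mapsto\mathbb E[\operatorname{sgn}S\mid Y_j=y]$ has derivative $2a_jh_j(a_jy)$ almost everywhere. Integrating by parts,
$$\partial_jM(b)=\frac1{2a_j}\mathbb E[Y_j\operatorname{sgn}S]=\mathbb E\big[(\tfrac18-\tfrac12Y_j^2)\,h_j(a_jY_j)\big].\tag{5}$$

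(i) Discard zero coordinates. If only one coordinate remains, the claim reads $1\le\frac32$. Otherwise, the two factors on the right of (5) are nonincreasing in $|Y_j|$, with means $\frac1{12}$ and $F(a)$. Chebyshev's correlation inequality gives $\partial_jM\ge F(a)/12$. Since $M$ is homogeneous of degree $\frac12$, we get $M=2\sum b_j\partial_jM\ge F(a)/6$.

(ii) Appending zeros, we may assume $n\ge3$. We check Schur's criterion at an interior point. Let $h$ be the density of $S-a_iY_i-a_jY_j$. Using (5) and symmetrising in $Y_i,Y_j$,
$$\partial_iM-\partial_jM=\tfrac14\,\mathbb E\Big[(Y_j^2-Y_i^2)\big(h(a_iY_i+a_jY_j)-h(a_iY_j+a_jY_i)\big)\Big].$$
The integrand is nonnegative when $b_i\ge b_j$, because $h$ is unimodal and
$$(a_iY_j+a_jY_i)^2-(a_iY_i+a_jY_j)^2=(b_i-b_j)(Y_j^2-Y_i^2).\qquad∎$$

Write $\delta=|a-u_2|\le\sqrt2$ and $\tau^2=\sum_{j\ge3}a_j^2$.

**Step 1: near $u_2$.** Let $\delta$ be small, so that $a_2>0$. Put $m=\frac12(a_1+a_2)$ and $d=\frac12(a_1-a_2)$. Then
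$$m=\frac{1-\delta^2/2}{\sqrt2},\qquad 2d^2+\tau^2=1-2m^2\in[\tfrac12\delta^2,\delta^2].$$
The density of $a_1Y_1+a_2Y_2$ is a trapezoid. At $z$ it equals $\frac1{m+d}$ if $|z|\le d$, and $\frac{(m-|z|)_+}{m^2-d^2}$ otherwise. So it is everywhere at most $1/(m+\max\{d,|z|\})$.

Let $Z=\sum_{j\ge3}a_jY_j$ and $R=\max\{d,|Z|\}$. By (1),
$$F(a)\le\mathbb E\frac1{m+R}\le\frac1m-\frac{\mathbb ER}{m^2}+\frac{\mathbb ER^2}{m^3}.$$
We have $\mathbb ER^2\le d^2+\tau^2/12\le\delta^2$. Lemma (i) and the bound $F\ge1$ from (B3) give $\mathbb E|Z|\ge\tau/6$. Hence $\mathbb ER\ge\max\{d,\tau/6\}$, so $38(\mathbb ER)^2\ge2d^2+\tau^2\ge\delta^2/2$ and $\mathbb ER\ge\delta/9$. Therefore
$$F(a)\le\sqrt2-\tfrac29\delta+O(\delta^2),$$
with an absolute implied constant. So there is an absolute $\delta_0>0$ such that $F(a)\le\sqrt2-\delta/5$ whenever $\delta\le\delta_0$.

**Step 2: away from $u_2$.** Since $\delta\le\sqrt2$, it remains to show that the supremum of $F(a)$ over all dimensions and all $a$ with $\delta\ge\delta_0$ is less than $\sqrt2$. Suppose instead that $\liminf F(a)\ge\sqrt2$ along a sequence of such vectors. Put
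$$x=\max\{a_1^2,\tfrac12\},\qquad t=\min\{\tau^2,\tfrac{1-x}2\}.$$
Since $F(a)\le1/a_1$, we have $x\to\frac12$. Passing to a subsequence, $t\to t_0\in[0,\frac14]$.

The vector $(x,1-x-t,t,0,\dots)$ is nonincreasing, and $a_1^2\le x$ and $a_1^2+a_2^2\le1-t$. So the Lemma gives $F(a)\le6M(x,1-x-t,t)$. In the limit,
$$M(\tfrac12,\tfrac12-t_0,t_0)\ge\sqrt2/6 .$$

For $c>0$, the mean $\mathbb E|cY+w|$ equals $c/4+w^2/c$ if $|w|\le c/2$. Otherwise it equals $|w|$, which is strictly smaller than $c/4+w^2/c$. Apply this with $c=1/\sqrt2$, conditionally on $W=\sqrt{1/2-t_0}\,Y_2+\sqrt{t_0}\,Y_3$:
$$M(\tfrac12,\tfrac12-t_0,t_0)\le\frac c4+\frac{\mathbb EW^2}c=\frac{\sqrt2}8+\frac{\sqrt2}{24}=\frac{\sqrt2}6 .$$
Equality must hold, so $|W|\le c/2$ almost surely. This says $\sqrt{1/2-t_0}+\sqrt{t_0}\le\sqrt{1/2}$, which forces $t_0=0$.

Thus $\tau\to0$, that is, $a_1^2+a_2^2\to1$. Since $a_2^2\le a_1^2\le x\to\frac12$, we get $\delta\to0$, a contradiction. This proves **(B4)**. ∎

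## 7. Sharpness

Three of the four cases follow from (2).

* (B1) is an equality for vectors with two nonzero coordinates.
* For (B3), $F(a)\le1/a_1=(1-\frac12|a-e_1|^2)^{-1}$.
* For (B4), vectors with two nonzero coordinates satisfy $F(a)/F(u_2)=1/(\sqrt2a_1)\ge1-\sqrt2\,|a-u_2|$.

For (B2) we prove a matching upper bound near $u_n$, uniformly in $n$. Suppose all $a_j^2\ge\frac1{2n}$, so that $\xi\ge X_0/2$ in (3). By symmetry and $\sum_{i\ne j}d_id_j=-\Delta$,
$$\mathbb E[D^2X_0^{-5/2}]=\Delta\,\mathbb E[(V_1^2-V_1V_2)X_0^{-5/2}]\le\Delta\,\mathbb E[V_1^2X_0^{-5/2}].$$
The last expectation is at most $n^2$, because $V_1\le nX_0$ and $F(u_n)\le1$.

For $n\ge5$, put $s=\frac5{2n}\le\frac12$. Then $\mathbb EV^{-s}\le1$, since $\mathbb EV^{-1/2}=F(e_1)=1$. By the AM–GM inequality, the same expectation is at most
$$\mathbb EV^{2-s}\,(\mathbb EV^{-s})^{n-1}\le1+\mathbb EV^2.$$
So it is bounded uniformly in $n$. Finally, $F(u_n)\ge\mu^{-1/2}$ by Jensen's inequality. Hence (3) gives $F(a)/F(u_n)\le1+C_p\Delta$, which completes the proof of Theorem B. ∎
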